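# Universal 1-Bit Compressive Sensing of Binary Signals with a Near-Linear Number of Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** In universal 1-bit compressive sensing, a single matrix $A$ must allow every signal $x$ in a given class to be recovered from $\mathrm{sign}(Ax)$. For $k$-sparse signals in $\{0,1\}^n$, the optimal number of measurements was known to lie between $\Omega(k\log\frac nk)$ and $O(k^{3/2}\log\frac nk)$. Bansal, Bhattacharyya, Chaturvedi and Scarlett proved that Gaussian matrices need $\tilde\Omega(k^{3/2})$ rows, and asked whether the exponent $3/2$ can be avoided. We show that it can: $O(k\log k\log n)$ measurements suffice, with polynomial-time decoding, so the optimal exponent is $1$. More generally, $O(R^2k\log k\log n)$ measurements determine every $k$-sparse signal in $\{0,1,\dots,R\}^n$ exactly, up to scale. At the cost of further logarithmic factors, the matrix can be made explicit and the decoding time near-linear in $k$. We also obtain near-tight bounds for measurements with offsets and for zero-error threshold group testing.

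## I. Introduction

In 1-bit compressive sensing (CS) [1], an unknown sparse vector $x\in\mathbb R^n$ is observed through
$$b=\mathrm{sign}(Ax),$$
where $A\in\mathbb R^{m\times n}$ is chosen in advance. The sign acts on each entry, and $\mathrm{sign}(0)=1$. A matrix is *universal* for a class of signals if it works for all of them simultaneously.

The number of measurements needed for universal support recovery depends strongly on the class:

- For arbitrary $k$-sparse real vectors, it is $k^2$ up to logarithmic factors, provided that $n$ is large enough [2].
- For $k$-sparse *binary* vectors, $O(k^{3/2}\log\frac nk)$ measurements suffice [2]–[5]. The only lower bound known for general matrices is the counting bound $\Omega(k\log\frac nk)$.

Bansal, Bhattacharyya, Chaturvedi and Scarlett [6] posed two questions. The first was whether binary signals really require order $k^{3/2}$ measurements. The second was which larger classes can be handled with fewer than order $k^2$. They showed that for signals of dynamic range $R$, under mild scaling conditions, an i.i.d. Gaussian matrix needs $\tilde\Theta(Rk^{3/2})$ rows. They also showed that an i.i.d. Rademacher matrix needs $\Omega(k^{3/2})$ rows for binary signals. For general matrices the gap of $\sqrt k$ has remained open; see Chung, Matsumoto and Mazumdar [7] for a recent account.

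In this paper we settle the first question by giving a design with a near-linear number of rows. It works for the class
$$\mathcal Z_k(R)=\big\{x\in\{0,1,\dots,R\}^n:\ \|x\|_0\le k\big\},$$
where $R$ is a positive integer, and so it also bears on the second question. The case $R=1$ is the binary one.

### A. Technical Overview

Sign measurements do not reveal the scale of a signal, so the strongest possible guarantee is the following.

**Definition 1.** A matrix $A$ *exactly recovers* $\mathcal Z_k(R)$ if there is a decoder which, for every $x\in\mathcal Z_k(R)$, determines from $\mathrm{sign}(Ax)$ whether $x=0$, and outputs $x/\|x\|_1$ if not.

Exact recovery gives the support, and for binary signals it gives $x$ itself.

**Theorem 1** (Informal; see Theorems 2 and 4). *Some matrix with $O(R^2k\log k\log n)$ rows exactly recovers $\mathcal Z_k(R)$. There is also an explicit matrix for which both the number of rows and the decoding time are $R^2k\,\mathrm{polylog}(n)$.*

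Gaussian matrices fail in [6] because some signal lies far from every measurement hyperplane, so that a small change to its support goes unnoticed. We prevent this by using long runs of closely spaced hyperplanes.

Suppose first that $x$ is binary and has weight exactly $k$. For a *pool* $P\subseteq[n]$, write $x(P)=\sum_{i\in P}x_i$. The row $k\mathbf 1_P-t\mathbf 1$ tests whether $x(P)\ge t$. The rows with $t=1,\dots,\tau$ therefore form a counter that reports $\min\{x(P),\tau\}$ and costs $\tau$ measurements.

To separate signals that differ in about $s$ positions, use $D=O(\log n)$ random partitions of $[n]$, each into $O(s)$ pools. Then $\Omega(Ds)$ pools contain exactly one of the differing positions. On the other hand, the counts of all the pools sum to $Dk$. If the cap $\tau$ is a large multiple of $k/s$, then too few counters saturate to hide the difference, whatever the signal. The cost is
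$$O(Ds)\cdot O(k/s)=O(k\log n),$$
*independently of $s$*. Taking all dyadic values of $s$ gives $O(k\log k\log n)$ rows.

In general the weight $w=\|x\|_1$ is unknown, and the rows only approximate the ratios $x(P)/w$. We recover these ratios exactly by finding a common denominator. The unsaturated counters turn out to contain values of every order of magnitude between $R$ and $w$, and a Diophantine argument shows that one of these values exposes any wrong denominator. What remains is a linear sparse recovery problem with a few erased measurements.

### B. Other Related Work

The closest work in technique is that of Kowalski and Pajak [8], on group testing in which every count is capped at a common value $\gamma$. Their *selectors under interference* already express the fact that isolating items from a set of size $s$ only requires a cap of order $k/s$. They use one cap throughout and minimize the number of pools, obtaining $\tilde O(k^2/\gamma^2+k)$. Simulating each of these pools by $\gamma$ one-bit tests gives $\tilde O(k^2/\gamma+k\gamma)$, which is at best $\tilde O(k^{3/2})$. We instead let the cap vary with the scale and minimize the sum of the caps. The unknown normalization does not arise in their model.

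Our linear decoding steps use known ideas. Halving the number of errors by majority votes at successive scales is due to Indyk [9], as is the construction of selectors from dispersers [10]. Reading an isolated index from its binary digits is standard [8], [11].

In zero-error group testing with the single threshold $k/2$, the best known upper bound is again $O(k^{3/2}\log\frac nk)$ [12]. Tran, McMorrow and Scarlett [13] introduced tests with selectable thresholds. They also obtain counts by sweeping a threshold, but for a random defective set and with a small probability of error. Finally, $O(R^2k\log n)$ measurements are known to suffice for *non-universal* support recovery at dynamic range $R$ [14]. On $\mathcal Z_k(R)$, our universal bound is within a factor $\log k$ of this.

## II. Preliminaries

We assume $2\le k\le n$. Logarithms are natural unless a base is shown, and $\tilde O,\tilde\Omega,\tilde\Theta$ hide factors polylogarithmic in $n$. Running times count operations on integers of $O(\log(nR))$ bits. The set of *scales* is
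$$\Lambda=\{1,2,4,\dots\}\cap[1,k].$$

### A. Useful Technical Tools

Given functions $h_1,\dots,h_D$ on $[n]$ and a set $U\subseteq[n]$, we say that $(i,d)\in U\times[D]$ *collides in $U$* if $h_d(i)=h_d(i')$ for some $i'\in U\setminus\{i\}$. The following is the usual expansion property of random hashing.

**Lemma 1.** *Let $D=\lceil96\log_2n\rceil$. For $s\in\Lambda$ and $d\in[D]$, let $h_{s,d}:[n]\to[512s]$ be independent uniformly random functions. With probability at least $1-2/n^2$, the following holds for every $s\in\Lambda$ and every $U$ with $|U|\le3s$: under $h_{s,1},\dots,h_{s,D}$, at most $D|U|/12$ pairs collide in $U$.*

*Proof.* Fix $s$ and a set $U$ of size $u\ge1$. Reveal the $uD$ hash values one at a time, and call a value a *repeat* if the same function has already taken it. Given the past, each value is a repeat with probability at most $3/512$. By the Chernoff bound, the probability of at least $uD/24$ repeats is at most
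$$(72e/512)^{uD/24}\le2^{-uD/24}\le n^{-4u}.$$
A bucket holding $c\ge2$ elements accounts for $c$ colliding pairs and $c-1$ repeats. Hence there are at most twice as many colliding pairs as repeats. A union bound over $s$ and $U$ gives failure probability at most $n\sum_{u\ge1}n^{-3u}\le2/n^2$. ∎

For the explicit construction only, we need the dispersers of Ta-Shma, Umans and Zuckerman, in the following weak form.

**Lemma 2** ([15]). *There is a function $\Delta=\mathrm{polylog}(n)$ with the following property. For every $1\le s\le n$, there is a map $\Gamma:[n]\times[D_0]\to[M]$, computable in time $\mathrm{polylog}(n)$, with $D_0\le\Delta$ and $M\ge s/\Delta$, such that $|\Gamma(T\times[D_0])|\ge M/2$ whenever $|T|\ge s$.*

### B. Lower Bounds from Counting

A matrix that exactly recovers $\mathcal Z_k(R)$ has at least $\log_2\binom nk\ge k\log_2\frac nk$ rows, since different supports need different outcomes.

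It also has $\Omega(R^2)$ rows. Indeed, the signals supported on the first two coordinates give $\Theta(R^2)$ distinct normalized vectors. These lie on a line segment, along which each row changes sign at most once.

## III. Upper Bound for Bounded Integer Signals

We now state the main result formally.

**Theorem 2.** *For all integers $2\le k\le n$ and $R\ge1$, there is a matrix $A\in\mathbb Z^{m\times n}$ with*
$$m=O(R^2k\log k\log n)$$
*that exactly recovers $\mathcal Z_k(R)$. Each row takes at most two values, both of magnitude $O(R^2k)$. Decoding takes time $O(m+n\log k\log n)$. A randomized construction produces such a matrix with probability at least $1-2/n^2$.*

Some comments on its scope are in order:

- For binary signals and $k\le n^{1-\epsilon}$, with $\epsilon>0$ fixed, the bound is within a factor $O(\log k)$ of the counting bound. We have not optimized the constants.
- The Gaussian lower bound of [6] uses only signals with entries in $\{0,1,R\}$, so it applies to $\mathcal Z_k(R)$. Theorem 2 beats it by a factor $\tilde\Omega(\sqrt k/R)$. This is a power of $k$, up to logarithms, throughout the range $R\le k^{1/2-\epsilon}$ considered there.
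- Theorem 2 concerns nonnegative integer signals. Signed integer signals are treated in Section VI, but only with offsets. We make no claim about signals with a continuum of amplitudes.
- The matrix is not $\pm1$-valued. The exponent for $\pm1$ matrices, which is tied to splitting systems [7], is not determined here.

### A. Reduction to Linear Measurements with Erasures

The matrix is built from the following object.

**Definition 2.** Let $D$ and $\kappa$ be positive integers. A *$(D,\kappa)$-isolating system* consists of an indexed family $\mathcal P_s$ of pools for each $s\in\Lambda$, such that:

- **(I1)** each $i\in[n]$ lies in at most $D$ pools of $\mathcal P_s$;
- **(I2)** $|\mathcal P_s|\le\kappa Ds$;
- **(I3)** for every $T\subseteq[n]$ with $s\le|T|<2s$, at least $Ds/\kappa$ pools $P\in\mathcal P_s$ satisfy $|P\cap T|=1$.

Given such a system, let $Q$ be the smallest power of two with $Q\ge32\kappa^3R^2k$. For $s\in\Lambda$, put $\tau_s=2\kappa Q/s$, which is an integer. The matrix $A$ consists of the row $-\mathbf 1$ together with the rows
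$$Q\mathbf 1_P-t\mathbf 1,\qquad s\in\Lambda,\quad P\in\mathcal P_s,\quad t=1,\dots,\tau_s. \tag{1}$$
By (I2), the number of rows satisfies
$$m\le1+2\kappa^2DQ|\Lambda|=O(\kappa^5DR^2k\log k). \tag{2}$$

The row $-\mathbf 1$ has outcome $+1$ exactly when $x=0$. From now on, fix a nonzero $x\in\mathcal Z_k(R)$ and write
$$w=\|x\|_1\le Rk,\qquad p=x/w.$$
The *reading* $r(P)$ of a pool $P\in\mathcal P_s$ is the number of its rows in (1) with outcome $+1$. Thus
$$r(P)=\min\{\lfloor Qp(P)\rfloor,\tau_s\}.$$
We call $P$ *readable* if $r(P)<\tau_s$, or equivalently if $p(P)<2\kappa/s$. The decoder knows which pools are readable.

**Lemma 3.** *At most $Ds/(2\kappa)$ pools of $\mathcal P_s$ are unreadable. Consequently, if $s\le|T|<2s$, then at least $Ds/(2\kappa)$ readable pools of $\mathcal P_s$ meet $T$ in exactly one element.*

*Proof.* By (I1), we have $\sum_{P\in\mathcal P_s}p(P)\le D$, and each unreadable pool contributes at least $2\kappa/s$ to this sum. The second claim follows from (I3). ∎

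The next theorem, proved in Section IV, removes the quantization error entirely.

**Theorem 3.** *From $\mathrm{sign}(Ax)$, one can compute in time $O(m)$ an integer $v\in[Rk]$ such that $v\,p(P)$ is an integer for every readable pool $P$. All these integers can be computed within the same time.*

### B. Proof of Theorem 2

Fix hash functions satisfying the conclusion of Lemma 1, and set $\kappa=512$. Let $\mathcal P_s$ consist of the buckets $h_{s,d}^{-1}(c)$, for $d\in[D]$ and $c\in[\kappa s]$. Properties (I1) and (I2) are immediate. If $s\le|T|<2s$, then at least $\frac{11}{12}Ds$ pairs do not collide in $T$. These pairs give distinct pools meeting $T$ exactly once, so (I3) holds.

We next check that majority decoding, as in [9], tolerates the unreadable pools.

**Lemma 4.** *Let $y\in\mathbb R^n$ be $k$-sparse. Suppose that for each $s\in\Lambda$, the value $y(P)$ is given for all but at most $Ds/(2\kappa)$ pools $P\in\mathcal P_s$. Then $y$ can be recovered with $O(nD\log k)$ arithmetic operations. The algorithm visits the scales in decreasing order, and after scale $s$ its estimate has fewer than $s$ wrong coordinates.*

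*Proof.* Start with $z=0$. We show by induction that on reaching scale $s$, the error set $T=\mathrm{supp}(y-z)$ has $|T|<2s$. This holds at the largest scale, where $k<2s$.

For each $i\in[n]$ and $d\in[D]$, let $P$ be the bucket of $h_{s,d}$ containing $i$. If $y(P)$ is given, then the pair $(i,d)$ casts the vote
$$y(P)-z(P)+z_i.$$
This vote equals $y_i$ whenever $P\cap T\subseteq\{i\}$. Update all coordinates simultaneously: the new $z_i$ is the value with more than $D/2$ votes, or $0$ if there is none.

Suppose that some set $G$ of $s$ coordinates is wrong after the update. Then at least $Ds/2$ pairs in $G\times[D]$ have a missing or incorrect vote. Put $U=G\cup T$, so that $|U|<3s$. By Lemma 1, at most $Ds/4$ pairs collide in $U$.

The other pairs of $G\times[D]$ belong to distinct pools. Hence at most $Ds/1024$ of them have a missing vote, and the rest vote correctly. Since $\frac14+\frac1{1024}<\frac12$, this is a contradiction.

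Thus fewer than $s$ errors remain, and none remain after scale $1$. A majority can be found in linear time, so each scale takes $O(nD)$ operations. ∎

*Proof of Theorem 2.* Use the matrix (1) for this isolating system. The bound on $m$ follows from (2), and all entries have magnitude at most $2\kappa Q=O(R^2k)$.

Theorem 3 gives the exact value $y(P)$ of the $k$-sparse vector $y=vp$ on every readable pool. By Lemma 3, we may apply Lemma 4, which returns $y$ and hence $p=y/v$. To keep the integers small, replace any majority value outside $[0,v]$ by $0$. This never alters a correct value. ∎

## IV. Proof of Theorem 3 (Exact Dequantization)

Write $\|\alpha\|_{\mathbb Z}$ for the distance from $\alpha$ to the nearest integer, and set
$$\eta=\frac1{32\kappa^3R}.$$
Then $v/Q\le\eta$ for all $v\in[Rk]$. For each readable pool $P$, we have
$$v\,p(P)\in I_v(P):=\Big[\frac{v\,r(P)}Q,\ \frac{v\,(r(P)+1)}Q\Big).$$

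Say that $v$ *passes* $P$ if $I_v(P)$ contains an integer. The decoder can check this condition. We use three immediate facts:

- The true weight $w$ passes every readable pool, since $w\,p(P)=x(P)$.
- If $v$ passes $P$, then $\|v\,p(P)\|_{\mathbb Z}<\eta$.
- If $v\,p(P)$ is an integer, then it equals $\lceil v\,r(P)/Q\rceil$.

### A. Readable Pools of Every Magnitude

Let $P_0$ be a readable pool with the smallest positive reading. For $s\in\Lambda$, let $P_s$ be a readable pool of $\mathcal P_s$ with the largest reading. We call these $O(\log k)$ pools the *anchors*.

Since $Q\ge w$, the reading of a readable pool is a strictly increasing function of the integer $x(P)$, and it vanishes only when $x(P)=0$. So $P_0$ has the smallest positive value of $x(P)$ among all readable pools, and $P_s$ has the largest value among the readable pools of $\mathcal P_s$.

**Lemma 5.** *The anchors exist, and they have the following properties.*

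*(a) $1\le x(P_0)\le R$.*

*(b) For every real $u$ with $R\le u\le w$, some $N\in\{w\}\cup\{x(P_s):s\in\Lambda\}$ satisfies $u\le N\le16\kappa^3u$.*

*Proof.* By Lemma 3, every scale has a readable pool. Applying that lemma to $T=\mathrm{supp}(x)$ gives a readable pool containing exactly one nonzero entry. This proves existence and (a).

For (b), if $u>w/(4\kappa^2)$, take $N=w$. Otherwise, let $s$ be the power of two with
$$\frac w{8\kappa^2u}<s\le\frac w{4\kappa^2u}. \tag{3}$$
Then $1\le s\le w/(4R)\le\|x\|_0$, so $s\in\Lambda$. Since $P_s$ is readable, (3) gives
$$x(P_s)<\frac{2\kappa w}s<16\kappa^3u.$$

For the lower bound, list the support in non-increasing order of $x_i$. Cut the list into blocks $T_1,\dots,T_q$ of size $s$, followed by a remainder of size less than $s$. Let $\mu_j$ be the smallest entry in $T_j$. Every entry in the next block, or in the remainder if $j=q$, is at most $\mu_j$. Hence
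$$s\sum_{j=1}^q\mu_j\ge w-x(T_1)\ge w-Rs\ge\frac w2.$$

By Lemma 3, each $T_j$ meets at least $Ds/(2\kappa)$ readable pools of $\mathcal P_s$. The blocks are disjoint, so
$$\sum_{\substack{P\in\mathcal P_s\\ P\text{ readable}}}x(P)\ge\frac{Ds}{2\kappa}\sum_{j=1}^q\mu_j\ge\frac{Dw}{4\kappa}.$$
By (I2), this sum has at most $\kappa Ds$ terms. Its largest term therefore satisfies $x(P_s)\ge w/(4\kappa^2s)\ge u$. ∎

### B. An Approximate Denominator Is Exact

**Lemma 6.** *If $v\in[Rk]$ passes all the anchors, then $v\,p(P)$ is an integer for every readable pool $P$ that $v$ passes.*

*Proof.* Put $\theta=v/w$ and $a=x(P_0)\in[R]$. Since $v$ passes $P_0$, we can write
$$a\theta=c+\delta,\qquad c\in\mathbb Z,\quad|\delta|<\eta.$$
Every $N\in\{w\}\cup\{x(P_s):s\in\Lambda\}$ satisfies $\|\theta N\|_{\mathbb Z}<\eta$. For $N=x(P_s)$ this holds by hypothesis, and for $N=w$ it holds because $\theta w=v$. As $cN$ is an integer, it follows that
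$$\|\delta N\|_{\mathbb Z}=\|a\theta N\|_{\mathbb Z}\le a\|\theta N\|_{\mathbb Z}<R\eta. \tag{4}$$

Suppose that $\delta\ne0$. Since $\delta w=av-cw$ is an integer, we have $1/w\le|\delta|<\eta$. Hence $u=R\eta/|\delta|$ lies in $[R,w]$. For the value $N$ supplied by Lemma 5(b),
$$R\eta\le|\delta|N\le16\kappa^3R\eta=\tfrac12.$$
Then $\|\delta N\|_{\mathbb Z}=|\delta|N\ge R\eta$, contradicting (4).

So $\delta=0$ and $\theta=c/a$. For every pool $P$, the number $v\,p(P)=\theta\,x(P)$ is therefore a multiple of $1/a$. If $v$ passes $P$, this number is within $\eta<1/a$ of an integer, so it is an integer. ∎

### C. The Algorithm

First, try each $v_0\in[Rk]$ until one passes all the anchors. The search succeeds because $w$ passes them. By Lemma 6, $c_0=v_0\,p(P_0)$ is a positive integer, and we compute it as $\lceil v_0\,r(P_0)/Q\rceil$.

Since $w=x(P_0)\,v_0/c_0$, Lemma 5(a) shows that $w$ is one of the $R$ numbers $av_0/c_0$ with $a\in[R]$. Test each of these that lies in $[Rk]$ against all readable pools, and let $v$ be any one that passes them all. Again $w$ qualifies, so such a $v$ exists. By Lemma 6,
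$$v\,p(P)=\lceil v\,r(P)/Q\rceil\qquad\text{for every readable }P.$$

The two searches take time $O(Rk\log k)$ and $O(R\sum_s|\mathcal P_s|)$. Both are $O(m)$, because each scale has at least $Q$ rows by (I3), and each pool has at least $R$ rows. This proves Theorem 3. ∎

## V. Explicit Matrices and Sublinear-Time Decoding

Theorem 3 holds for every isolating system, so we may replace the random system by an explicit one.

**Theorem 4.** *There is a deterministic construction of a matrix with $m=R^2k\,\mathrm{polylog}(n)$ rows that exactly recovers $\mathcal Z_k(R)$. Each entry can be computed in time $\mathrm{polylog}(n)$, and decoding takes time $R^2k\,\mathrm{polylog}(n)$.*

*Proof.* We build the pools following [8], [10]. For $s\in\Lambda$, take $\Gamma$ from Lemma 2, and note that $M\le2s\Delta$. For $j\in[M]$, let
$$W_j=\{i:\Gamma(i,d)=j\text{ for some }d\}.$$
Put $u=\lceil8\Delta^2\rceil$. The *base pools* are the sets
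$$W_j\cap\{i:\ i\equiv c\pmod q\},$$
where $j\in[M]$, $q$ is one of the first $u\lceil\log_2n\rceil$ primes, and $0\le c<q$. For each base pool $P$, we also include the *digit pools* $P^{(1)},\dots,P^{(\lceil\log_2n\rceil)}$. Here $P^{(\ell)}$ consists of those $i\in P$ for which the $\ell$th binary digit of $i-1$ is $1$.

The primes involved have size $\mathrm{polylog}(n)$. So there are $s\,\mathrm{polylog}(n)$ pools at scale $s$. Each item lies in $\mathrm{polylog}(n)$ of them, and these can be listed in time $\mathrm{polylog}(n)$.

Let $s\le|T|<2s$. At least $M/2$ of the sets $W_j$ meet $T$. Since $\sum_j|W_j\cap T|<2s\Delta$, at most $2s\Delta/u\le M/4$ of them meet it in more than $u$ elements. Thus at least $M/4$ satisfy $1\le|W_j\cap T|\le u$.

For such a set, fix $i\in W_j\cap T$. Each of the at most $u-1$ differences $i-i'$, with $i'\in(W_j\cap T)\setminus\{i\}$, has at most $\log_2n$ prime divisors. So one of our primes divides none of them, and the corresponding base pool meets $T$ only in $i$. Hence at least $M/4\ge s/(4\Delta)$ base pools meet $T$ exactly once.

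We therefore have a $(D,\kappa)$-isolating system with $D,\kappa=\mathrm{polylog}(n)$, in which the base pools alone satisfy (I3). The matrix (1) has the claimed size by (2).

To decode, first apply Theorem 3. Let $T$ be the part of the support not yet discovered, and maintain the residual $\rho(P)=v\,p(P\cap T)$ of every readable pool. If a base pool is readable, so are its digit pools. Since $p$ is positive on $T$, a readable base pool has $|P\cap T|=1$ if and only if
$$\rho(P)>0\qquad\text{and}\qquad\rho(P^{(\ell)})\in\{0,\rho(P)\}\ \text{ for all }\ell.$$
In that case the digit pools identify the element $i$ of $P\cap T$, and $p_i=\rho(P)/v$.

As long as $T$ is nonempty, such a pool exists. Indeed, at the scale with $s\le|T|<2s$, at least $Ds/\kappa$ base pools meet $T$ exactly once, while at most $Ds/(2\kappa)$ pools are unreadable. We keep a list of the pools meeting the criterion. Each of the at most $k$ discoveries changes $\mathrm{polylog}(n)$ residuals, so the total time is $O(m)+k\,\mathrm{polylog}(n)$. ∎

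## VI. Bounds for Measurements with Thresholds

We now allow measurements of the form $\mathrm{sign}(a\cdot x-t)$, where the offset $t$ is fixed in advance. The unknown normalization then disappears. In the upper bounds, we use the random pools of Section III-B, with $\kappa=512$.

### A. Signed Integer Signals

**Theorem 5.** *There are $O(Rk\log k\log n)$ measurements with $a\in\{0,1\}^n$ and integer offsets that determine every $k$-sparse $x\in\{-R,\dots,R\}^n$. Conversely, $\Omega(Rk+k\log\frac nk)$ measurements are necessary, even with arbitrary real vectors and offsets.*

*Proof.* For $P\in\mathcal P_s$, compare $x(P)$ with every integer $t$ satisfying $|t|\le\sigma_s:=\lceil2\kappa Rk/s\rceil$. This costs $O(DRk)$ measurements per scale. The outcomes show whether $|x(P)|<\sigma_s$, and if so they give $x(P)$. Since $\sum_{P\in\mathcal P_s}|x(P)|\le DRk$, at most $Ds/(2\kappa)$ values are missing. Lemma 4 now recovers $x$.

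For the converse, consider the $(2R+1)^k$ signals supported within $[k]$. Separating them requires $m\ge k$. Lower the offsets slightly, so that no outcome changes and no signal lies on a hyperplane. Since $m$ hyperplanes cut $\mathbb R^k$ into at most $(em/k)^k$ regions, we get $m\ge(2R+1)k/e$. The other term is the counting bound. ∎

### B. Zero-Error Threshold Group Testing

For a binary signal with support $S$, these measurements are threshold tests of the form "$|S\cap P|\ge t$". The next result determines, up to logarithms, the cost of restricting the thresholds to at most $\gamma$. In particular, a near-linear number of such tests requires near-linear thresholds. Lower bounds of order $k^2/\gamma^2$ were known in related models [8], [12], and for $\gamma\le\sqrt k$ the upper bound follows from [8] up to logarithms.

**Theorem 6.** *Let $n\ge k^3$ and $\gamma\in[k]$. The least number of non-adaptive tests with thresholds in $[\gamma]$ that identify every set of size at most $k$ is*
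$$O\Big(\frac{k^2}\gamma\log n+k\log k\log n\Big)\qquad\text{and}\qquad\Omega\Big(\frac{k^2}{\gamma+\log k}\Big).$$

*Proof.* For the upper bound, use the tests of Theorem 5 with $R=1$ and $t\ge1$, but only at the scales $s\ge2\kappa k/\gamma$. At these scales $\sigma_s\le\gamma$. Running the algorithm of Lemma 4 through them leaves fewer than $4\kappa k/\gamma$ errors. If there is no such scale, the estimate $z=0$ already has this property.

Now let $B=\lceil40\kappa k/\gamma\rceil$. By the Chernoff bound, there are $D'=O(B\log n)$ functions $[n]\to[B]$ such that any two items collide under at most $2D'/B$ of them. Test every bucket at all thresholds in $[\gamma]$, which takes $O(k^2\gamma^{-1}\log n)$ tests.

Of the $D'$ buckets containing a given item, at most $D'/5$ contain another wrongly estimated item. At most $2kD'/(B\gamma)\le D'/20$ contain $\gamma$ or more other members of $S$. In every remaining bucket, the capped count equals the true count and the vote of Lemma 4 is correct. So one more majority round, using the capped counts, recovers $S$.

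For the lower bound, suppose that $m\le k^2/(1000(\gamma+\log k))$. Call a test *dense* if its pool has $|P|/n\ge100(\gamma+\log k)/k$, and *sparse* otherwise. By the Chernoff bound and a union bound, some set $S_0$ of size $\lfloor k/2\rfloor$ has at least $\gamma$ elements in every dense pool.

On average an item lies in at most $k/10$ sparse tests, so at least $n/2$ items lie in at most $k/5$ of them. Fewer than $n/2$ items lie in $S_0$ or in a pool of size at most $k$. Choose an item $i$ of the first kind and not of the second.

Start with $S=S_0$. While some test $(P,t)$ has $i\in P$ and $|S\cap P|=t-1$, add to $S$ an element of $P\setminus(S\cup\{i\})$. A dense test never triggers this step, and a sparse test triggers it at most once. So $|S|\le k-1$ throughout, and an element is always available because $|P|>k$. When the process stops, $S$ and $S\cup\{i\}$ give the same outcomes. ∎

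### C. The Extra Logarithm

On binary signals of weight $k$, the rows of a pool $P\in\mathcal P_s$ in (1) reveal only a function of $\min\{x(P),\tau_s\}$. We finish by showing that no design made of such counters can remove the factor $\log k$, apart from doubly logarithmic terms. Whether a general matrix can do so remains open.

**Theorem 7.** *Let $n\ge k^3$. Let $P_1,\dots,P_M\subseteq[n]$ have positive integer caps $t_1,\dots,t_M$, and put $m=\sum_jt_j$. If the values $\min\{|S\cap P_j|,t_j\}$ determine every set $S$ of size $k$, then*
$$m=\Omega\Big(\frac{k\log k\log n}{(\log\log n)^2}\Big).$$

*Proof.* Write $L=\log n$. There are at most $\prod_j(t_j+1)\le2^m$ outcomes, so $m=\Omega(kL)$. We may therefore assume that $\log k\ge C(\log L)^2$ for a large constant $C$. In particular, $L$ is large and $k\ge L^{10}$. We may also assume that $m\le kL^2$.

Let $\pi_j=|P_j|/n$, and call $P_j$ *crowded* if $\pi_jk\ge100(t_j+L)$. By the Chernoff bound and a union bound, some set $S_0$ of size $\lfloor k/4\rfloor$ has at least $t_j$ elements in every crowded pool $P_j$.

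Fix a power of two $\ell\le\sqrt k$, and put $u_j=\ell t_j/k$. Call an uncrowded pool *low* if $u_j<L^{-4}$, and *high* otherwise. Then:

- a low pool has $\pi_j\le200Lt_j/k\le200/(\ell L^3)$;
- a high pool has $t_j\ge\sqrt k/L^4\ge L$, and so $\pi_j\le200t_j/k$.

Define the *cost* of an item to be the sum of the caps of the low pools containing it. The average cost is
$$\sum_{j\text{ low}}\pi_jt_j\le\frac{200m}{\ell L^3}\le\frac{200k}{\ell L}.$$
Hence at least $n/2$ items have cost at most $k/(8\ell)$. From these, discard the items of $S_0$ and those lying in a pool with $|P_j|<t_j+2\ell$. This removes at most $k+m(1+2\ell)\le n/4$ items, and leaves a set $G$ with $|G|\ge n/4$.

We claim that an $\ell$-subset of $G$ is determined by its uncapped counts in the high pools. Suppose that two distinct such subsets $U,U'$ have the same counts. For each low pool $P_j$ meeting $U\cup U'$, choose $t_j$ elements of $P_j\setminus(U\cup U')$. This uses at most $2\ell\cdot k/(8\ell)=k/4$ items. Add $S_0$, and pad the result to a set $S$ of size $k-\ell$ disjoint from $U\cup U'$.

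The set $S$ saturates every crowded pool and every low pool meeting $U\cup U'$. Every other pool has the same count on $S\cup U$ as on $S\cup U'$. These two $k$-sets are therefore indistinguishable, which proves the claim.

Now let $U$ be a uniformly random $\ell$-subset of $G$. Its entropy is at least $\ell\log\frac n{4\ell}\ge\ell L/2$. For a high pool, $\mathbb E|U\cap P_j|\le4\ell\pi_j\le800u_j$. A nonnegative integer random variable with mean at most $\mu$ has entropy at most
$$g(\mu)=\log(1+\mu)+\mu\log(1+1/\mu).$$
The claim and subadditivity of entropy give, after division by $\ell$,
$$\frac L2\le\sum_{j:\,u_j\ge L^{-4}}\frac{t_j}k\cdot\frac{g(800u_j)}{u_j}. \tag{5}$$

Finally, sum (5) over the $\Omega(\log k)$ choices of $\ell$. For fixed $j$, the number $u_j$ doubles with $\ell$. The ratio $g(800u)/u$ is $O(\log(2/u))$ for $u\le1$, and $O(u^{-1}\log(2u))$ for $u\ge1$. Its sum along a doubling sequence with $u\ge L^{-4}$ is thus $O(\log^2L)$. We obtain $L\log k=O(\frac mk\log^2L)$, as required. ∎
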